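\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{CL}}
\DeclareMathOperator{\mdr}{mdr}

\begin{document}
\title[On free curves with simple singularities]{On free curves and conic-line arrangements with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 14H50, 32S22, 32S65}
\keywords{conic-line arrangements, simple singularities, freeness, Numerical Terao's Conjecture}

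\begin{abstract}
We prove Numerical Terao's Conjecture for all conic-line arrangements with simple singularities, by means of an explicit criterion for freeness, and we show that the free arrangements in this class have degree at most $15$. We also classify the free plane curves with nodes, cusps, tacnodes, and ordinary triple points, with no assumption on their components.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about free curves in the complex projective plane whose singularities are simple, that is, of type ADE. The guiding question is a numerical form of Terao's Conjecture: is freeness determined by the \textbf{weak combinatorics}, meaning the degree and the number of singular points of each type? Dimca and Pokora \cite{DP} answered this positively for conic-line arrangements with nodes, tacnodes, and ordinary triple points, as a consequence of their classification of the free arrangements of that kind. Some restriction on the singularities is necessary.

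\begin{ex}\label{ex:P}
Pokora \cite{P} found two arrangements of seven lines and a conic, each with eight nodes, one ordinary triple point, and four ordinary quadruple points, of which exactly one is free.
\end{ex}

Every non-simple singularity deforms to an ordinary quadruple point or to three tangent branches, so simple singularities are a natural class to consider. For conic-line arrangements with simple singularities, it is shown in \cite{P} that the conjecture holds in even degree, that a free arrangement has degree at most $27$ (at most $18$ if the degree is even), and that a maximizing arrangement of odd degree $m\ge5$ has $m\in\{5,7,9\}$.

Our main result, Theorem \ref{thm:main}, says that such an arrangement is free if and only if its numbers of singular points satisfy one linear inequality, apart from two explicit weak combinatorics which are never free. Hence \textbf{Numerical Terao's Conjecture holds for conic-line arrangements with arbitrary simple singularities, in every degree} (Corollary \ref{cor:NTC}). This becomes false if a single nodal cubic is allowed as a component, see Example \ref{ex:cubic}. The proof also shows that there are exactly two maximizing conic-line arrangements of odd degree $m\geq5$.

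We also remove the hypothesis on the components from the classification in \cite{DP}, and we allow cusps. By Theorem \ref{thm:class}, \textbf{there are exactly sixteen free curves of degree at least three with only nodes, cusps, tacnodes, and ordinary triple points}. Finally, Theorem \ref{thm:hirz} lowers the degree bounds $27$ and $18$ to $15$ and $14$. Degree $11$ occurs, and we have not been able to decide whether degrees $12$ to $15$ do.

\section{Hirzebruch-type inequality for free curves}\label{sec:hirz}

Throughout, $C:f=0$ is a reduced curve of degree $m\geq 3$ in $\PP^2=\PP^2_\C$ with only simple singularities. It has $c$ irreducible components, whose geometric genera add up to $g$. The total Tjurina number $\tau$ is the sum of the Milnor numbers $\mu_p$, and the sum of the delta invariants $\delta_p$ is
\begin{equation}\label{eq:delta}
\delta=\binom{m-1}{2}+c-1-g.
\end{equation}
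Let $r=\mdr(f)$ be the least degree of a relation among the partial derivatives of $f$. Equivalently, $r$ is the least integer with $H^0(T(-\log C)(r-1))\neq0$, where $T(-\log C)$ is the bundle of vector fields tangent to $C$. Its dual is Saito's bundle $\Omega^1(\log C)$, of determinant $\OO(m-3)$, see \cite{Sa}. The curve is \emph{free} with exponents $d_1\le d_2$ if $T(-\log C)\simeq\OO(1-d_1)\oplus\OO(1-d_2)$. In that case, with $\epsilon=d_2-d_1$,
\begin{equation}\label{eq:free}
r=d_1,\qquad d_1+d_2=m-1,\qquad 4\tau=3(m-1)^2+\epsilon^2 .
\end{equation}
Dimca and Sernesi \cite[Theorem 2.1]{DS} proved that $r\geq\alpha_Cm-2$, where $\alpha_C$ is the least log canonical threshold of a singular point. For simple singularities $\alpha_C>1/2$, so a free curve has $\epsilon\le2$.

At a singular point $p$ we choose coordinates in which $C$ has an equation $h(x,y)$ that is weighted homogeneous of degree $N$ for coprime weights $(a,b)$. Put $\kappa_p=(N-a-b)^2/(ab)$. The values are as follows, and in all cases $\kappa_p\le\mu_p-\delta_p$.
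\[
\begin{array}{c|c|c|c}
\text{type}&(a,b;N)&\kappa_p&\mu_p-\delta_p\\ \hline
A_{2q-1}&(1,q;2q)&(q-1)^2/q&q-1\\
A_{2q}&(2,2q+1;4q+2)&(2q-1)^2/(4q+2)&q\\
D_{2q+2}&(1,q;2q+1)&q&q\\
D_{2q+1}&(2,2q-1;4q)&q-1/2&q\\
E_6&(3,4;12)&25/12&3\\
E_7&(2,3;9)&8/3&3\\
E_8&(3,5;15)&49/15&4
\end{array}
\]
Set
\[
E=ax\partial_x+by\partial_y,\qquad V=h_y\partial_x-h_x\partial_y,\qquad \sigma=ax\,dy-by\,dx .
\]
By Saito's criterion, $E,V$ is a local basis of $T(-\log C)$. Up to constant factors, the dual basis is $dh/h,\ \sigma/h$.

Let $X_0\to\PP^2$ be the $(a,b)$-weighted blow-up of all the singular points, and let $D_0$ be the reduced preimage of $C$. The pair $(X_0,D_0)$ is toroidal, hence log canonical. Resolving the cyclic quotient points of $X_0$ torically, we get $\pi:X\to\PP^2$ such that $D=\pi^{-1}(C)_{\rm red}$ has simple normal crossings. Put $G=K_{X/\PP^2}+D$. Near $\pi^{-1}(p)$, the form $\pi^*(dx\wedge dy)$ generates $\Omega^2_X(\log D)(-G)$, and $E$ lifts to a vector field tangent to $D$. Since $\sigma$ is the contraction of $dx\wedge dy$ with $E$, we have
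\begin{equation}\label{eq:forms}
\pi^*\sigma\in\Omega^1_X(\log D)(-G),\qquad \pi^*dh\in\Omega_X^1(\log D)(-\pi^*C).
\end{equation}

We use Miyaoka's inequality in the following form \cite{Mi,La}: \emph{if $D_Y$ is a simple normal crossing divisor on a smooth projective surface $Y$, and $\FF\subset\Omega_Y^1(\log D_Y)$ is locally free of rank two with $c_1(\FF)$ pseudoeffective, then $c_1(\FF)^2\le3c_2(\FF)$.} The choice of $\FF$ below imitates the way Hirzebruch and H\"ofer weight the exceptional curves over a line arrangement \cite{BHH}.

\begin{thm}\label{thm:hirz}
If $C$ is a free curve of degree $m\geq9$ with simple singularities, then
\begin{equation}\label{eq:hirz}
(m-12)^2+12(c-g)+9\epsilon^2+12\sum_p(\mu_p-\delta_p-\kappa_p)\le117 .
\end{equation}
In particular, $m\le21$ if all the components are rational. If $C$ consists of smooth conics and $d\geq0$ lines, then
\begin{equation}\label{eq:hirzCL}
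(m-9)^2+6d+9\epsilon^2+6\,\#A_3+8\,\#A_5+9\,\#A_7\le54,
\end{equation}
and $m\le15$. Here $\#A_j$ is the number of points of type $A_j$.
\end{thm}

\begin{proof}
Put $\kappa=\sum_p\kappa_p$. Let $W$ be the pull-back to $X$ of the $\mathbb Q$-Cartier divisor on $X_0$ in which the exceptional curve over $p$ has coefficient $N-a-b$. This curve has self-intersection $-1/(ab)$, so $W^2=-\kappa$. The pull-back of $K_{X_0}+D_0$ is $\pi^*(K_{\PP^2}+C)-W$, and it is at most $K_X+D$ by log canonicity. Thus $\pi^*C-G\le W$.

Choose a generically finite map $\psi:Y\to X$, of degree $n$, from a smooth projective surface, such that $D_Y=\psi^{-1}(D)_{\rm red}$ has simple normal crossings and $\psi^*W=2Z$ for an integral divisor $Z$. Let $\FF\subset(\pi\psi)^*\Omega^1(\log C)$ be the subsheaf which equals
\[
\OO_Y(-Z)\,\frac{dh}{h}\ \oplus\ \OO_Y(-2Z)\,\frac{\sigma}{h}
\]
near the fibre over each singular point, and which is the whole bundle elsewhere. It is locally free, and $\FF\subset\Omega^1_Y(\log D_Y)$ by \eqref{eq:forms}. Let $H$ be the pull-back of a line. Then $H\cdot Z=0$, $Z^2=-n\kappa/4$, and
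\[
c_1(\FF)=(m-3)H-3Z,\qquad c_2(\FF)=\frac n4\big((m-3)^2-\epsilon^2\big)+2Z^2 .
\]
We claim that
\begin{equation}\label{eq:kappa}
3\kappa\geq(m-3)^2+3\epsilon^2 .
\end{equation}
If $c_1(\FF)^2>0$, then $c_1(\FF)$ is big because $c_1(\FF)\cdot H>0$, and \eqref{eq:kappa} is exactly Miyaoka's inequality. Otherwise $3\kappa\geq\frac43(m-3)^2$, and \eqref{eq:kappa} follows from $m-3\geq6\geq3\epsilon$.

By \eqref{eq:delta} and \eqref{eq:free}, we have $12(\tau-\delta)=3m^2+9+3\epsilon^2-12(c-g)$. Together with \eqref{eq:kappa} this gives \eqref{eq:hirz}. Substituting $g=0$ and $2c=m+d$ gives \eqref{eq:hirzCL}. For the bounds on $m$, note that $\epsilon=1$ when $m$ is even.
\end{proof}

\section{Weighted constraints on the freeness of reduced curves}

The bounds below are due to du Plessis and Wall \cite{dPW}; for the case of equality see \cite{D}.

\begin{thm}\label{thm:dPW}
If $2r<m$, then $\tau\le(m-1)^2-r(m-1-r)$, with equality if and only if $C$ is free. If $2r\geq m$, then $\tau\le(m-1)^2-r(m-1-r)-\binom{2r+2-m}{2}$.
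\end{thm}

\begin{cor}\label{cor:crit}
If $2r\geq m-2$ and $4\tau\geq3(m-1)^2$, then $C$ is free.
\end{cor}

\begin{proof}
Put $i=2r-m+1\geq-1$, so that $4\big((m-1)^2-r(m-1-r)\big)=3(m-1)^2+i^2$. If $i\geq1$, the second bound gives $4\tau\le3(m-1)^2+i^2-2i(i+1)$, contrary to the assumption. Hence $i\in\{-1,0\}$, and the integer $\tau$ attains the first bound.
\end{proof}

So we need lower bounds for $r$. The next one reduces to the Dimca--Sernesi bound when all the coefficients are equal. It rests on the Bogomolov--Sommese vanishing theorem, by which $\Omega^1_X(\log D)$ contains no big line bundle \cite[Corollary 6.9]{EV}.

\begin{prop}\label{prop:weights}
Let $C_i$ be the components of $C$, and let $\Delta=\sum\alpha_iC_i$ with $\alpha_i\in[0,1]\cap\mathbb Q$. If at each singular point the $(a,b)$-weighted order of $\Delta$ is at most $a+b$, then $\deg\Delta\le r+2$.
\end{prop}

\begin{proof}
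The hypothesis says that the pull-back of $K_{\PP^2}+\Delta$ to $X_0$ is at most $K_{X_0}+D_0$. Hence $\pi^*\Delta\le G$. Also $\pi^*\Delta\le\pi^*C$, and both $G$ and $\pi^*C$ are integral divisors.

Since $\Omega^1(\log C)\simeq T(-\log C)(m-3)$, there is a non-zero map
\[
\OO(-r-2)\to\Omega^1(\log C)(-C).
\]
At a singular point the target is generated by $dh$ and $\sigma$. By \eqref{eq:forms}, we get an inclusion
\[
\pi^*\OO(-r-2)\otimes\OO_X(\lceil\pi^*\Delta\rceil)\subset\Omega^1_X(\log D).
\]
If $\deg\Delta>r+2$, this line bundle is big, which is impossible.
\end{proof}

Suppose that all the branches of $C$ are smooth. A singular point then consists of two branches with contact order $q\geq1$ (type $A_{2q-1}$), possibly with a third branch transverse to both (type $D_{2q+2}$). Write $\alpha_i=(1+\xi_i)/2$ with $\xi_i\in[-1,1]\cap\mathbb Q$, and give each branch the weight $\xi_i$ of its component. The hypothesis of Proposition \ref{prop:weights} becomes
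\begin{equation}\label{eq:adm}
q(\xi'+\xi'')\le2\ \text{ at }A_{2q-1},\qquad q(\xi'+\xi'')+\xi'''\le1\ \text{ at }D_{2q+2},
\end{equation}
where $\xi'''$ is the weight of the third branch. We call such weights \emph{admissible}. They satisfy
\begin{equation}\label{eq:total}
\deg\xi:=\sum_i\xi_i\deg C_i\le2r+4-m .
\end{equation}

\section{Classification of free curves with nodes, cusps, tacnodes, and triple points}

In this section $C$ is a free curve with $n_2$ nodes, $n_c$ ordinary cusps, $t$ tacnodes, $n_3$ ordinary triple points, and no other singularities. As in \cite{DP}, we have $\frac23m-2\le r\le\frac12(m-1)$. Therefore either $m=3$ and $\tau\geq3$, or
\[
(m,r,\tau)\in\{(4,1,7),\ (5,2,12),\ (6,2,19),\ (7,3,27),\ (9,4,48)\}.
\]
We will show that $C$ occurs in Table \ref{tab}, in which $P=xy+yz+zx$ and $\ell=x+y+z$.

\begin{table}[ht]
\[
\begin{array}{r|c|l|l}
&m&f&\text{singularities}\\ \hline
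1&3&xy(x-y)&D_4\\
2&3&xyz&3A_1\\
3&3&x(xy-z^2)&A_3\\
4&4&xyz(x-y)&3A_1+D_4\\
5&4&xy(xy-z^2)&A_1+2A_3\\
6&5&xyz(x-y)(x-z)&4A_1+2D_4\\
7&5&xyz(\ell^2-4P)&3A_1+3A_3\\
8&5&xyzP&3D_4\\
9&5&xy(x-y)(xy-z^2)&2A_1+2A_3+D_4\\
10&5&\ell(P^2-4xyz\ell)&3A_2+2A_3\\
11&6&(x^2-y^2)(y^2-z^2)(z^2-x^2)&3A_1+4D_4\\
12&7&xyz\prod(x\pm y\pm z)&3A_1+6D_4\\
13&7&xy(x-y)(z^2+xy)\big((z+x-y)^2+xy\big)&5A_3+3D_4\\
14&7&xyzP(\ell^2-4P)&5A_3+3D_4\\
15&7&(yz^2-x^3)(y+8z)\big((y+2z)^3-27x^3\big)&A_2+3A_3+4D_4\\
16&9&(x^3-y^3)(y^3-z^3)(z^3-x^3)&12D_4
\end{array}
\]
\caption{The free curves with singularities $A_1,A_2,A_3,D_4$.}\label{tab}
\end{table}

\begin{prop}\label{prop:small}
If $m\le6$, then $C$ is one of the curves $1$--$11$.
\end{prop}

\begin{proof}
The cubics with $\tau\geq3$ are the curves 1--3. Put $\nu=n_2+n_3$. Since $3\delta-2\tau=\nu-n_c$, formula \eqref{eq:delta} gives
\[
n_c+3(c-g)-\nu=8,\ 9,\ 11\qquad\text{for }m=4,\ 5,\ 6\text{ respectively}.
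\]
We use the following classical facts.
\begin{enumerate}
\item[(i)] An irreducible curve of degree $3,4,5$ has at most $1,3,5$ cusps respectively.
\item[(ii)] The tricuspidal quartic is projectively unique and has exactly one bitangent.
\item[(iii)] The only common tangents of two bitangent conics are those at the contact points. So if both conics lie in $C$, no line of $C$ is tangent to both.
\item[(iv)] A smooth point of a cuspidal cubic lies on at most one line tangent at another smooth point.
\end{enumerate}
We also use parity: a line of $C$ crosses another component $\Gamma$ transversally along a number of branches congruent to $\deg\Gamma$ modulo $2$, and it does so at points counted by $\nu$. In particular, if $C$ contains two lines and $\nu=1$, then both lines are tangent to each component of even degree wherever they meet it.

{\bf Case $m=4$.} By (i), $c\geq3$. If $c=3$, then $\nu=1$, and parity gives the curve 5. If $c=4$, then $\nu=4$, which gives the curve 4.

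{\bf Case $m=5$.} By (i), $c\geq2$. If $c=2$, then $n_c=3$ and $\nu=0$, so $C$ is a tricuspidal quartic with its bitangent, the curve 10.

Let $c=3$, so that $\nu=n_c-3g$. Two conics and a line are excluded by (iii). For a cubic and two lines we have $\nu\geq1$, so the cubic is cuspidal and $\nu=1$. By parity, the lines meet on the cubic and are tangent to it elsewhere, contradicting (iv).

Let $c=4$, so that $\nu=3$. If the three lines form a triangle, each side has zero or two of its vertices on the conic. The conic is then inscribed or circumscribed, and we get the curves 7 and 8. If the lines are concurrent, exactly one of them is a secant, and we get the curve 9. If $c=5$, then $\nu=6$ and $n_2+3n_3=10$. So $n_3=2$, which gives the curve 6.

{\bf Case $m=6$.} If $c=1$, then $n_c\geq8$. The dual curve has degree
\[
30-\sum_p(\mu_p+\operatorname{mult}_pC-1)=11-\sum_p(\operatorname{mult}_pC-1)\geq3 .
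\]
Hence $C$ has eight cusps and no other singular point, and $\tau\neq19$.

If $c=2$, then $n_c\geq5+3g$. So $C$ is a line together with a rational quintic with five cusps, and $\nu=0$. But the genus formula forces a node on this quintic.

If $c=3$, then $n_c\geq2$, so $C$ is a quartic with two lines. From $\nu=n_c-2-3g\geq1$ we get $n_c=3$ and $\nu=1$. By parity both lines are bitangents, contradicting (ii).

Let $c=4$. For two conics and two lines we have $\nu=1$, and parity contradicts (iii). For a cubic and three lines we have $\nu\le2$, so the lines are concurrent. Each of them crosses the cubic transversally at a further point, and so $\nu\geq4$, a contradiction.

If $c=5$, then $\nu=4$. So three of the four lines are concurrent, and $\nu$ counts only intersection points of lines. By parity the three concurrent lines are all tangent to the conic, which is impossible. If $c=6$, then $\nu=7$ and $n_2+3n_3=15$. So $n_3=4$, and $C$ is the curve 11.
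\end{proof}

In the remaining degrees the exponents are $(r,r)$, so $C$ is the tangency curve of a pencil of foliations. The form $\theta$ in the next proof is the one used by Lins Neto to define the curvature of such a pencil \cite{LN2}.

\begin{lem}\label{lem:res}
Assume that $m=2r+1$. One can attach a number $w_i\in\C$ to each component $C_i$, and hence to each branch, so that $\sum w_i\deg C_i=r-1$ and
\begin{enumerate}
\item both branches at a node have $w=0$;
\item the sum of $w$ over the branches is $\frac16$ at a cusp, $\frac12$ at a tacnode, and $1$ at a triple point.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Omega^1(\log C)=M\oplus M$ with $M=\OO(r-1)$. A local generator of $M$ gives a basis $\omega_1,\omega_2$. The forms $d\omega_i$ are logarithmic, so there is a unique local section $\theta$ of $\Omega^1(\log C)$ with $d\omega_i=\theta\wedge\omega_i$ for $i=1,2$. For the dual basis $V_1,V_2$ this means
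\begin{equation}\label{eq:bracket}
[V_1,V_2]=\theta(V_2)V_1-\theta(V_1)V_2 .
\end{equation}
Multiplying the generator by a unit $\phi$ adds $d\phi/\phi$ to $\theta$. Thus $\theta$ defines a logarithmic connection on $M$, and $w=-\operatorname{Res}\theta$ is a well-defined holomorphic function on the smooth part of $C$.

Let $p$ be a singular point. All logarithmic vector fields vanish at $p$, so their bracket is $\OO_p$-bilinear modulo $\mathfrak m_pT(-\log C)$. Modulo this submodule, \eqref{eq:bracket} therefore also holds for the basis $E,V$. Since $[E,V]=(N-a-b)V$, we obtain
\[
-\theta=\phi_1\frac{dh}h+\phi_2\frac\sigma h,\qquad \phi_1(p)=\frac{N-a-b}{N},\qquad\phi_2(p)=0,
\]
with $\phi_1,\phi_2$ holomorphic. At a node, $\phi_1(p)=0$ and $\sigma/h$ has constant residues, so $w$ tends to $0$ on both branches.

At the other points $N-a-b=1$, so $\sigma/h$ has weight $-1$. The terms of $\phi_2$ of weight at least $2$ contribute residues tending to $0$ at $p$. At a cusp there is no term of weight $1$. At a tacnode $h=y(y-x^2)$ we have $x\sigma/h=d\log((y-x^2)/y)$. At a triple point $h=l_1l_2l_3$, the forms $x\sigma/h$ and $y\sigma/h$ are linear combinations of the $d\log(l_i/l_j)$. So the terms of weight $1$ contribute constant residues with sum zero.

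It follows that $w$ extends holomorphically to the normalization of $C$, and hence is constant on each component. Its sum over the branches at a point other than a node is the number of branches divided by $N$, which gives (2). The residue theorem for the connection restricted to a general line gives $\sum w_i\deg C_i=\deg M$.
\end{proof}

\begin{lem}\label{lem:comp}
Assume that $m=2r+1$. Let $\Gamma$ be a component of degree $e$, with attached number $w$, having $n,j,v,u$ branches at nodes, cusps, tacnodes, and triple points of $C$ respectively. Then $n\le2$. If $w\neq0$, then $\Gamma$ is rational, $w=1/s$ for an integer $s$, and
\begin{equation}\label{eq:comp}
u+v+j=(r-1)e+1,\qquad v+3j=s-3+(4-r)e .
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ be the genus of the normalization $\widetilde\Gamma$. Computing the degree of the dualizing sheaf $\OO_C(m-3)$ on $\widetilde\Gamma$, we get
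\begin{equation}\label{eq:adj}
2(r-1)e=2\gamma-2+n+2(u+v+j).
\end{equation}
The fields $E$ and $V$, and so all logarithmic vector fields, lift to $\widetilde\Gamma$ and vanish at the $n+j+v+u$ marked points. Hence $V_1,V_2$ restrict to sections, not both zero, of a line bundle of degree
\[
(r-1)e+2-2\gamma-(n+j+v+u)=1-\gamma-n/2 .
\]
Thus $2\gamma+n\le2$. If equality holds, the two sections are proportional. After a constant change of basis, $V_1$ vanishes along $\Gamma$. Then so does $[V_1,V_2]$, and \eqref{eq:bracket} gives $\theta(V_1)=0$ on $\Gamma$. At a general point of $\Gamma=\{y=0\}$, the value of $V_1$ in the fibre of $T(-\log C)$ is a non-zero multiple of $y\partial_y$. So $w=0$.

Now let $w\ne0$. Then $n=0$ by Lemma \ref{lem:res}, so $\gamma=0$, and \eqref{eq:adj} is the first formula in \eqref{eq:comp}. We compute $\sum_i(w_i-w)\,C_i\cdot\Gamma$ by B\'ezout's theorem, and also branch by branch using Lemma \ref{lem:res}:
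\[
(r-1-mw)e=u(1-3w)+v(1-4w)+j(1-6w),
\]
where the last term is zero. Hence $ws=1$ for $s=3u+4v+6j-me$, and the second formula follows.
\end{proof}

\begin{prop}\label{prop:large}
If $m\in\{7,9\}$, then $C$ is one of the curves $12$--$16$.
\end{prop}

\begin{proof}
Put $s=\infty$ for a component with $w=0$. If $m=9$, then \eqref{eq:comp} gives $s\geq3$ for every component. Since $\sum w_i\deg C_i=3$, all the $w_i$ equal $\frac13$. So $g=0$ and all the singular points are triple. Then $n_3=12$, and $c=9$ by \eqref{eq:delta}. It is classical that nine lines with twelve triple points form the dual Hesse arrangement, the curve 16.

Let $m=7$. Then $\tau=27$, $\sum w_i\deg C_i=2$, and $s\geq3-e$ by \eqref{eq:comp}. A component with $s<0$ has $e\geq4$ and $we\le-e/(e-3)<-1$. The other components contribute at most $3$ to the sum, so this cannot happen. A component with $s=1$ has $e\geq2$, so it is a conic with $u=5$, $v=0$, and all the other components have $w=0$. The remaining singular points are then nodes, at most five of them because $n\le2$. This gives $\tau\le25$, which is false.

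Therefore $s\geq2$ for every component. By Lemma \ref{lem:res}, the values of $s$ on the branches are
\begin{gather*}
A_1:\ (\infty,\infty);\qquad A_2:\ (6);\qquad A_3:\ (2,\infty),\ (3,6),\ (4,4);\\
D_4:\ (2,2,\infty),\ (2,3,6),\ (2,4,4),\ (3,3,3).
\end{gather*}
Let $B_s$ be the union of the components with a given $s$. Any two components meet, so there are three cases.

{\bf Case 1: $C=B_2\cup B_\infty$.} Here $\deg B_2=4$ and $\deg B_\infty=3$. So $t+n_3=6$ by B\'ezout's theorem, and $n_2\le3$. From $27=n_2+18+n_3$ we get $n_2=3$ and $n_3=6$. Thus $B_2$ consists of four general lines and $B_\infty$ of their three diagonals. This is the curve 12.

{\bf Case 2: $C=B_2\cup B_4$.} Here $B_2$ is a line with $u=3$, and it contains all the triple points. So $n_3=3$, $t=5$, and $c=5$ by \eqref{eq:delta}. A line in $B_4$ has $v=2$ and $u=1$. A cubic has no bitangent, so $B_4$ consists of two conics and two common tangents. The tangents meet on $B_2$, the conics cut $B_2$ in the same two points, and the fifth tacnode is a contact of the conics.

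We may take the tangents to be $xy=0$, the line $B_2$ to be $x=y$, and one conic to be $z^2+xy=0$. The other conic is $l^2+xy=0$ for a linear form $l$. Restricting to $B_2$ shows that $\pm l=z+\lambda(x-y)$ with $\lambda\neq0$. The conics are tangent exactly when $\lambda^2(x-y)^2+4xy$ is a square, that is, $\lambda=\pm1$. Up to the sign of $z$, this is the curve 13.

{\bf Case 3: $C=B_2\cup B_3\cup B_6$.} If $B_6$ were empty, only the type $(3,3,3)$ could occur, and $\sum w_i\deg C_i$ would be $7/3$. Two branches with $s=6$ never meet. So $B_6$ is an irreducible rational curve with only cusps, say of degree $e$, and $j=\binom{e-1}2$. By \eqref{eq:comp},
\[
v=e+3-3j\geq0,\qquad u=e-2+2j\geq0,
\]
whence $e\in\{2,3\}$. The equations $m=7$ and $\sum w_i\deg C_i=2$ give $\deg B_2=e-2$ and $\deg B_3=9-2e$. The curve $B_3$ has only triple points as singularities, and each of its components has $v$ equal to its degree.

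If $e=2$, then $t=5$, $n_3=3$, and $c=5$. So $B_3$ is a triangle with a circumscribed conic $Q$, and $B_6$ is an inscribed conic bitangent to $Q$. Take the triangle to be $xyz=0$ and $B_6$ to be $\ell^2=4P$. The pencil spanned by the two conics contains a double line, necessarily of the form $(x\pm y\pm z)^2$. Only $\ell^2$ leads to a smooth $Q$, and we get the curve 14.

If $e=3$, then $B_6$ is a cuspidal cubic and $B_3$ consists of three concurrent tangents. Their residual intersections with $B_6$ lie on the line $B_2$. Parametrize the cubic by $(\lambda:\lambda^3:1)$. The tangent at $\lambda$ is $y-3\lambda^2x+2\lambda^3z=0$, and its residual point has parameter $-2\lambda$. Concurrency means $\sum_{i<i'}\lambda_i\lambda_{i'}=0$, and collinearity means $\sum\lambda_i=0$. After rescaling, the $\lambda_i$ are the cube roots of unity, and we get the curve 15.
\end{proof}

Putting the two propositions together, we obtain the classification.

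\begin{thm}\label{thm:class}
A reduced plane curve of degree $m\geq3$ having only nodes, ordinary cusps, tacnodes, and ordinary triple points is free if and only if it is projectively equivalent to one of the sixteen curves in Table \ref{tab}. In particular, every free curve with only nodes, tacnodes, and ordinary triple points is a union of lines and conics.
\end{thm}

\begin{proof}
It remains to see that the listed curves are free. The curve 1 has $r=0$ and $\tau=4$, so Theorem \ref{thm:dPW} applies. The others have $r\geq\max\{1,\frac23m-2\}$, hence $2r\geq m-2$. They all satisfy $4\tau\geq3(m-1)^2$, so Corollary \ref{cor:crit} applies.
\end{proof}

\begin{rk}
The curves 3, 5, 7, 8, 14 make up \cite[Theorem 5.7]{DP}, and the curve 13 is given in the addendum to that paper. The curve 9 is missing there; its weak combinatorics is recorded as free in \cite{Br}. Several of the curves, for instance 10 and 16, are known as invariant curves of the pencils in \cite{LN1}. What is new in Theorem \ref{thm:class} is that the list is complete.
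\end{rk}

\section{Numerical Terao's Conjecture for conic-line arrangements with simple singularities}

Let $\CL$ be an arrangement of $d\geq0$ lines and $k\geq1$ smooth conics with simple singularities, of degree $m=d+2k\geq3$. Its singular points have types $A_{2q-1}$ and $D_{2q+2}$ with $q\le4$. We first find all the arrangements for which the hypothesis $2r\geq m-2$ of Corollary \ref{cor:crit} fails. Put $Q=xy-z^2$.

\begin{prop}\label{prop:low}
If $2r\le m-3$, then $2r=m-3$, and $\CL$ is projectively equivalent to one of the following, where $\lambda\in\C\setminus\{0,1\}$:
\begin{enumerate}
\item[(a)] $xyzQ=0$;
\item[(b)] $zQ(xy-\lambda z^2)=0$;
\item[(c)] $zQ(Q+x^2)(Q+y^2)=0$;
\item[(d)] $zQ(Q+x^2)(Q+\lambda y^2)Q'=0$, where $Q'=(x+y)(x+\lambda y)+(\lambda-1)z^2$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: the numbers of lines and conics.} Give weight $3/11$ to the lines and $1/11$ to the conics. By B\'ezout's theorem, any two branches have $q(\xi'+\xi'')\le8/11$, so these weights are admissible. By \eqref{eq:total},
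\[
0<\frac{3d+2k}{11}\le2r+4-m\le1 .
\]
Thus $m=2r+3$, so $d$ is odd, and \emph{all admissible weights have $\deg\xi\le1$}. Since $r=0$ only for concurrent lines, $(d,k)$ is one of $(3,1)$, $(1,2)$, $(1,3)$, $(1,4)$.

In the first two cases $r=1$, so a one-parameter group of projective transformations preserves every component. It lies in the group $\mathrm{PGL}_2(\C)$ of a conic. If it is unipotent, it has only one invariant line, which is tangent to all the invariant smooth conics at one point. This is excluded, because three tangent branches do not form a simple singularity. Otherwise, in suitable coordinates, the invariant lines are the coordinate lines and the invariant smooth conics are $xy=\lambda z^2$. This gives (a) or (b).

From now on, $\CL$ consists of a line $L$ and conics $Q_1,\dots,Q_k$, with $k\in\{3,4\}$ and $r=k-1$.

{\bf Step 2: $L$ is not tangent to a conic at a triple point.} Suppose that $L$ is tangent to $Q_1$ at a point $p\in Q_2$. We produce admissible weights with $\deg\xi>1$.

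For $k=4$, give weight $1/5$ to $L$ and $1/10$ to the conics. Then $\deg\xi=1$, and \eqref{eq:adm} holds, with equality only at the points $D_{10}$ on $L$. Since $Q_1\cap L=\{p\}$, none of these lies on $Q_1$. So the weight of $Q_1$ can be increased.

Let $k=3$, and write $\xi=(\xi_L,\xi_1,\xi_2,\xi_3)$. Let $p'$ be the second point of $L\cap Q_2$. It is the only possible triple point on $L$ other than $p$. If $Q_2$ and $Q_3$ have contact $4$ at $p'$, there is no triple point off $L$. Then $(0,\frac38,\frac18,\frac18)$ is admissible, of degree $\frac54$.

Otherwise $(\frac13,\frac19,\frac19,\frac19)$ is admissible, of degree $1$. Equality in \eqref{eq:adm} can hold only at $p$, at $p'$, and at points $D_{10}$ off $L$. As $Q_1$ and $Q_2$ are transverse at $p$, the corresponding left-hand sides are among
\begin{gather*}
F_1=2(\xi_L+\xi_1)+\xi_2\quad\text{at }p,\\
F_2=3(\xi_2+\xi_3)+\xi_L,\qquad F_3=2(\xi_L+\xi_3)+\xi_2\quad\text{at }p',\\
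F_4=4(\xi_1+\xi_3)+\xi_2,\qquad F_5=4(\xi_2+\xi_3)+\xi_1\quad\text{off }L.
\end{gather*}
If $F_5$ does not occur, move $\xi$ slightly in the direction $(-4,2,4,-3)$. This increases $\deg\xi$ and none of $F_1,\dots,F_4$. If $F_5$ occurs, then $Q_2\cap Q_3$ is a single point, which is off $L$, so only $F_1$ and $F_5$ occur. Then the direction $(1,0,-2,2)$ works.

{\bf Step 3: the singular points on $L$.} Let $B$ be the union of the conics, and let $\Theta$ be a non-zero section of $T(-\log\CL)(k-2)$. If $\Theta$ vanished along $L$, dividing it by the equation of $L$ would give $\mdr(B)\le k-2$. This contradicts Step 1 applied to $B$, whose degree is even.

So $\Theta|_L$ is a non-zero section of $T_L(k-2)\simeq\OO_L(k)$, and it vanishes on $L\cap B$. By Step 2, the local intersection numbers of $L$ and $B$ are at most $2$, and their sum is $2k$. Hence $L\cap B$ consists of exactly $k$ points, each with intersection number $2$. These are all the zeros of $\Theta|_L$, and they are simple. Each is a tacnode, or a point $D_{2q+2}$ at which $L$ is the third branch.

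At such a point $p$ write $\Theta=\phi_1E+\phi_2V$. The field $V|_L$ vanishes to order $(L\cdot B)_p=2$, so $\phi_1(p)\neq0$. The linear part of $V$ is zero at a triple point, and is a multiple of $y\partial_x$ at a tacnode. So $\Theta$ has the same eigenvalues at $p$ as $\phi_1(p)E$. The Camacho--Sad index of $L$ at $p$ is the normal eigenvalue divided by the tangential one. It equals $2$ at a tacnode and $1/q$ at $D_{2q+2}$. By the index theorem \cite{CS}, these indices add up to $L^2=1$. So all the $k$ points are triple, and
\[
\frac1{q_1}+\dots+\frac1{q_k}=1,\qquad q_i\le4 .
\]
The solutions are $(3,3,3)$, $(2,4,4)$, and $(4,4,4,4)$.

{\bf Step 4: the equations.} Each conic contains two of the $k$ points, and each point lies on two conics. Two conics with contact $4$ meet only once. So for both values of $k$ the conics are joined by these points in a single cycle.

Consider $(3,3,3)$. Take affine coordinates with $L=\{y=0\}$ in which the three points are finite. At their common point on $L$, the branches of $Q_i$ and $Q_j$ are graphs $x=x(y)$ with the same coefficient $c_{ij}$ of $y^2$. The sum of the two branches of a conic is an affine function of $y$. Therefore
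\[
c_{12}+c_{13}=c_{12}+c_{23}=c_{13}+c_{23}=0,
\]
and all the $c_{ij}$ vanish. This is impossible, since a smooth conic has no flex.

In the other two cases we may assume that $Q_1$ has contact $4$ with $Q_2$ and with $Q_3$ at its two points on $L$. In suitable coordinates $L$ is $z=0$, and
\[
Q_1=Q,\qquad Q_2=Q+x^2,\qquad Q_3=Q+\lambda y^2,\qquad\lambda\neq0 .
\]
The remaining points of $Q_2$ and $Q_3$ on $L$ are $x+y=0$ and $x+\lambda y=0$. For $k=3$ they coincide, which gives (c). For $k=4$ they are distinct, so $\lambda\neq1$. There is only one conic which has contact $4$ with $Q_2$ at the first point and passes through the second. The identity
\begin{equation}\label{eq:id}
(Q+x^2)(Q+\lambda y^2)-QQ'=\lambda z^4
\end{equation}
shows that this conic is $Q'$, which gives (d).
\end{proof}

The three conics in (c) form Persson's triconical sextic \cite{Pe}.

\begin{lem}\label{lem:exc}
The arrangements {\rm(a)} and {\rm(c)} are free, with exponents $(1,3)$ and $(2,4)$. The arrangements {\rm(b)} and {\rm(d)} are not free. They are precisely the conic-line arrangements with weak combinatorics $(5;2D_6)$ and $(9;8A_1+4D_{10})$ respectively.
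\end{lem}

\begin{proof}
The singularities of (a) are $A_1+2D_6$, and those of (b) are $2D_6$. Both equations are killed by $x\partial_x-y\partial_y$, so $r=1$. As $\tau=13$ and $\tau=12$ respectively, Theorem \ref{thm:dPW} shows that (a) is free and (b) is not.

In (c), the last two conics cross at two points of the line $x=y$ and are tangent at $(1:-1:0)$. So the singularities are $2A_1+D_6+2D_{10}$, and $\tau=28$. Theorem \ref{thm:dPW} gives $r\le2$. Hence $r=2$ by Proposition \ref{prop:low}, and (c) is free.

In (d), the identity \eqref{eq:id} gives four points $D_{10}$ on $z=0$. The conics $Q+x^2$ and $Q+\lambda y^2$ meet on the lines $x^2=\lambda y^2$, and $Q$ and $Q'$ meet on the lines $x^2+2\lambda xy+\lambda y^2=0$. For $\lambda\neq0,1$, each pair meets in four distinct points. So there are eight nodes, and $\tau=48$. Put $R=QQ'$. The equation is $zR(R+\lambda z^4)$, which is killed by $R_y\partial_x-R_x\partial_y$. Hence $r\le3$, and freeness would require $\tau\geq49$.

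Conversely, the weak combinatorics determines $k$, because $\delta=\binom m2-k$. An arrangement of type $(5;2D_6)$ thus consists of a line and two conics, all passing through both singular points. The line is then transverse to the conics, so these are bitangent, and we get (b).

An arrangement of type $(9;8A_1+4D_{10})$ consists of a line $L$ and four conics, and exactly four of the six pairs of conics have contact $4$. Suppose that a conic $Q_3$ is the third branch at a point $D_{10}$ where $Q_1$ and $Q_2$ are tangent. The two pairs without contact $4$ are then $Q_1,Q_3$ and $Q_2,Q_3$. So $Q_4$ has contact $4$ with each of the other conics, at three distinct points, and meets them nowhere else. The third branch at each of these points must be $L$, contradicting $L\cdot Q_4=2$. Hence $L$ is the third branch at all four points $D_{10}$, and Step 4 above gives (d).
\end{proof}

We arrive at the main result.

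\begin{thm}\label{thm:main}
Let $\CL$ be an arrangement of $d\geq0$ lines and $k\geq1$ smooth conics, of degree $m\geq3$, having only simple singularities. Then $\CL$ is free if and only if
\begin{equation}\label{eq:main}
\#A_1+\#D_4\ \le\ \frac32(d-1)+\#A_5+\#D_8+2\,\#A_7+2\,\#D_{10}
\end{equation}
and its weak combinatorics is neither $(5;2D_6)$ nor $(9;8A_1+4D_{10})$.
\end{thm}

\begin{proof}
At a point $A_{2q-1}$ or $D_{2q+2}$ we have $3\delta_p-2\mu_p=2-q$. Since $\delta=\binom m2-k$, the inequality \eqref{eq:main} is equivalent to $4\tau\geq3(m-1)^2$; the same rewriting is used in even degree in \cite{GP}. The conditions are therefore necessary, by \eqref{eq:free} and Lemma \ref{lem:exc}.

Assume that they hold. If $2r\geq m-2$, then $\CL$ is free by Corollary \ref{cor:crit}. Otherwise Proposition \ref{prop:low} and Lemma \ref{lem:exc} show that $\CL$ is (a) or (c), and both are free.
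\end{proof}

\begin{cor}\label{cor:NTC}
If two conic-line arrangements with simple singularities have the same weak combinatorics and one of them is free, then so is the other.
\end{cor}

\begin{proof}
The weak combinatorics determines $k$ and $d$, and hence both conditions of Theorem \ref{thm:main}.
\end{proof}

A curve of odd degree $m\geq5$ with simple singularities is \emph{maximizing} exactly when it is free with $2r=m-3$, see \cite{P}. Proposition \ref{prop:low} and Lemma \ref{lem:exc} therefore give the following.

\begin{cor}
Up to projective equivalence, the quintic {\rm(a)} and the septic {\rm(c)} are the only maximizing conic-line arrangements of odd degree $m\geq5$.
\end{cor}

\begin{ex}
The four conics $x^2\pm y^2\pm z^2=0$, studied by Naruki \cite{N}, are pairwise bitangent at points of the coordinate lines. Adding these three lines gives an arrangement of degree $11$ with singularities $3A_1+12D_6$, which is free by Theorem \ref{thm:main}. By Theorem \ref{thm:hirz}, the largest degree of a free conic-line arrangement with simple singularities thus lies between $11$ and $15$.
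\end{ex}

Example \ref{ex:P} shows that Corollary \ref{cor:NTC} fails once quadruple points are allowed. The hypothesis on the components cannot be dropped either.

\begin{ex}\label{ex:cubic}
Each of the septics
\begin{align*}
C'&:\ xz(x^2+y^2-3z^2)(x^3+xy^2-3xz^2-2z^3)=0,\\
C''&:\ \big(z^2-3(x+y)z+9(x^2-xy+y^2)\big)(yz-x^2+xy-y^2)(x^3+y^3-xyz)=0
\end{align*}
consists of two lines, a smooth conic, and a nodal cubic. We check that both have singularities $3A_1+3D_8$, so that $\tau=27$, and that only $C''$ is free.

With $R=x(x^2+y^2-3z^2)$, the equation of $C'$ is $zR(R-2z^3)$. There are three points $D_8$ on $z=0$, two nodes on $R=0$, and the node $(-1:0:1)$ of the cubic. The derivation $R_y\partial_x-R_x\partial_y$ shows that $r\le2$, so freeness would require $\tau\geq28$.

Parametrize the cubic in $C''$ by $(\lambda:\lambda^2:1+\lambda^3)$. The equation of the conic restricts to $\lambda^3(\lambda^2-\lambda+1)$. So the conic has contact $3$ with one branch at the node, and crosses the cubic at two flexes. The two lines are the tangents at these flexes. This gives three points $D_8$. Each line meets the conic once more, and the lines meet at $(1:1:3)$, which lies on no other component. This gives three nodes. The weights $-\frac12$ on the cubic, $1$ on the conic, and $\frac12$ on the lines are admissible, of degree $\frac32$. By \eqref{eq:total} we get $r\geq3$, and $C''$ is free by Corollary \ref{cor:crit}.
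\end{ex}

\end{document}
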